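\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\large\bf THE BEAD MODEL WITH ARBITRARY BOUNDARY CONDITIONS: LARGE DEVIATIONS, LIMIT SHAPES AND ENTROPY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Sun's variational principle for the bead model concerns a rectangle whose boundary height is constant on the two vertical sides. We prove a full large deviation principle, with an explicit rate function and a unique limit shape, for every domain and every boundary condition. This includes boundary conditions for which all admissible surfaces have entropy $-\infty$. The estimates hold at finite size, with polynomial errors that do not depend on the boundary condition. We also show that the logarithmic volume of the model, with arbitrary fixed exterior beads, is given to leading order by an explicit concave maximization problem.

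\section{Introduction}

A configuration of the \emph{bead model} consists of points on parallel vertical threads, the points of adjacent threads being interlaced. Boutillier \cite{Bou} obtained the model as a limit of dimer models. Following the approach of \cite{CEP,CKP}, Sun \cite{Sun} studied the uniform measure with $n$ threads in a square, when the boundary height is constant on the left and right sides. This is the case of skew Young tableaux. By Theorems 1.1 and 1.2 of \cite{Sun}, an entropy functional has a unique maximizer and governs the large deviations at speed $n^2$. The proof of the second statement uses an assumption which is explicitly left unproved in \cite[Section 7]{Sun}.

The same functional was derived in another way by Gordenko \cite{Gor}. Related results on tableaux are in \cite{MPT,BBFM}, and general variational principles for random surfaces are in \cite{She,LT}. The work closest to ours is that of Johnston and Prochno \cite{JP}. Building on \cite{Joh}, they compute the surface tension rigorously and prove a large deviation principle for Gelfand--Tsetlin patterns. Their rate function is the free entropy of the boundary row minus an entropy integral.

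In this paper we remove all hypotheses on the domain and on the boundary condition. There are two difficulties, both illustrated in Section~\ref{sec:app}. First, as Sun points out, boundary conditions that are close can have very different volumes. Second, all admissible surfaces may have entropy $-\infty$, and then maximizing the entropy selects nothing.

In Section~\ref{sec:model} we encode a configuration by the positions of its beads, which form a \emph{monotone} function of two variables, that is, one non-decreasing in each variable. Let $Q=[0,1)^2$ and $\one=(1,1)$. A \emph{boundary condition} is any pair $a\le b$ of monotone functions $Q\to[0,1]$. Put
\[
K=\{\ph\text{ monotone}:a\le\ph\le b\},\qquad \Omega=\{a<b\}.
\]
The boundary condition has \emph{size $n$} if $a$ and $b$ are constant on the cells of the grid of mesh $1/n$. The bead model is then the uniform random element $Y$ of the polytope of functions in $K$ that are constant on these cells. We use the L\'evy distance: $d(\ph,\psi)$ is the infimum of the $\eps>0$ such that
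\[
\ph(v)\le\psi(v+\eps\one)+\eps,\qquad \psi(v)\le\ph(v+\eps\one)+\eps\qquad\text{whenever }v,v+\eps\one\in Q.
\]
In Section~\ref{sec:local} we obtain, with an error bound, the \emph{local entropy} of a slope $u\in[0,\infty)^2$:
\[
s(u)=1+\ln\Lambda(u),\qquad \Lambda(u)=\frac{u_1+u_2}{\pi}\sin\frac{\pi u_1}{u_1+u_2},\qquad\Lambda(0)=0.
\]
Write $\Lambda_\ph=\Lambda(\nabla\ph)$ and $\Ent(\ph)=\int_\Omega s(\nabla\ph)$. Section~\ref{sec:max} constructs the limit shape and the rate function without assuming that $\Ent$ is finite anywhere.

\begin{theorem}\label{thm:shape}
For every boundary condition there is a unique $\ph_0\in K$ such that
\begin{equation}\label{eq:opt}
\Lambda_{\ph_0}>0\ \text{ a.e. on }\Omega,\qquad\int_\Omega\frac{\Lambda_\ph}{\Lambda_{\ph_0}}\le|\Omega|\quad\text{for all }\ph\in K.
\end{equation}
The function
\begin{equation}\label{eq:I}
I(\ph)=\int_\Omega\ln\frac{\Lambda_{\ph_0}}{\Lambda_\ph}\quad(\ph\in K),\qquad I(\ph)=+\infty\quad(\ph\notin K)
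\end{equation}
is convex and lower semicontinuous, and
\begin{equation}\label{eq:coerc}
I(\ph)\ge\frac{\delta^4}{128\ln^2(e/\delta)}\qquad\text{if }d(\ph,\ph_0)=\delta>0.
\end{equation}
If $a$ and $b$ each move by at most $\eps$ in the distance $d$, so does $\ph_0$. If $\Ent$ is finite somewhere on $K$, then $I=\Ent(\ph_0)-\Ent$ on $K$.
\end{theorem}

Our main result is proved in Section~\ref{sec:vp}. Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{thm:main}
\emph{(a)} Take any boundary condition of size $n\ge2$. Let $1/n\le\eps\le1$ and $\eta=C(\eps n)^{-1/3}\ln n$. For every $\ph$ and every Borel set $\mathcal A$,
\begin{align*}
n^{-2}\ln\PP\big(d(Y,\ph)\le C\eps\big)&\ge-I(\ph)-\eta,\\
n^{-2}\ln\PP(Y\in\mathcal A)&\le-\inf\{I(\psi):d(\psi,\mathcal A)\le C\eps\}+\eta.
\end{align*}
\emph{(b)} In the same setting, for $Cn^{-1/13}\ln n\le\delta\le1$,
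\[
\PP\big(d(Y,\ph_0)\ge\delta\big)\le\exp\big(-cn^2\delta^4/\ln^2(e/\delta)\big).
\]
\emph{(c)} Let $(a_n,b_n)$ be boundary conditions of size $n$ converging to any boundary condition $(a,b)$. The corresponding bead models satisfy the large deviation principle at speed $n^2$, with the good rate function $I$ of $(a,b)$. In particular they converge in probability to $\ph_0$.
\end{theorem}

For $\eps=n^{-1/4}$, both errors in (a) are $O(n^{-1/4}\ln n)$. We do not claim that the exponents are optimal.

So the microscopic details of the boundary do not affect the large deviations. They do affect the volume, and Section~\ref{sec:entropy} shows how. Let $F\subset\Z^2$ be finite and let $y:\Z^2\to\R$ be monotone. Let $K_F(y)$ be the polytope of monotone arrays equal to $y$ outside $F$, and $V_F(y)$ its volume in $\R^F$. Let $\partial F$ be the set of sites of $F$ with a neighbor outside $F$.

\begin{theorem}\label{thm:vol}
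For every $\eps>0$ there is $C_\eps$ such that, whenever $V_F(y)>0$,
\[
\Big|\ln V_F(y)-\max_{z\in K_F(y)}\sum_{v\in F}s(z_v-z_{v-e_1},\,z_v-z_{v-e_2})\Big|\le\eps|F|+C_\eps|\partial F|.
\]
\end{theorem}

No condition is imposed on the spacing of the exterior beads. The theorem covers all fixed boundary conditions on a rectangle, and in particular all skew Gelfand--Tsetlin polytopes. Its proof gives no explicit value of $C_\eps$.

In Section~\ref{sec:app} we translate the results back to height functions and to standard Young tableaux.

\section{Presentation of the bead model}\label{sec:model}

\subsection{Monotone arrays and boundary conditions}

Label the beads by sites $v\in\Z^2$, so that bead $v$ lies on thread $v_1-v_2$ and the next bead on that thread is $v+\one$. If $y_v$ is the vertical position of bead $v$, interlacing means $y_v\le y_{v+e_i}$ for $i=1,2$. Up to a constant, the height at a point $t$ of a thread is $(v_1+v_2)/2$, where $v$ is the first bead above $t$.

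A bound on the height at one point is thus a bound on one coordinate $y_v$. Consequently, prescribing the height function outside a domain of any shape confines each $y_v$ to an interval, possibly a single point. Suppose that the beads which are not fixed have labels in $\{0,\dots,n-1\}^2$ and positions in $[0,1]$. Truncate the fixed positions to $[0,1]$, and identify an array with the step function $v\mapsto y_{\lfloor nv\rfloor}$. The smallest and the largest configuration then form a boundary condition $(a,b)$ of size $n$. The configurations are exactly the monotone arrays between them.

If $f\le g$ are monotone and $\theta$ is monotone with values in $[0,1]$, then $(1-\theta)f+\theta g$ is monotone. For functions on $Q$ we have, almost everywhere,
\begin{equation}\label{eq:mix}
\nabla\big((1-\theta)f+\theta g\big)=(1-\theta)\nabla f+\theta\nabla g+(g-f)\nabla\theta.
\end{equation}
For arrays, take $f=a$, $g=b$ and $\theta$ strictly increasing in $(0,1)$. This gives an interior point of the polytope of configurations in the coordinates $\{v:a_v<b_v\}$. The uniform measure refers to these coordinates.

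A monotone function on a set $E\subset\Z^2$ with finite complement extends to $\Z^2$. Its smallest extension is $v\mapsto\max\{y_w:w\in E,\ w\le v\}$.

\subsection{The space of surfaces}

It is convenient to work on a torus. Let $\M$ be the set of monotone right-continuous $\ph:\R^2\to\R$ with $\ph(v+e_i)=\ph(v)+1$. Every monotone function $Q\to[0,1]$, taken right-continuous, extends uniquely to an element of $\M$. Let $\M_n\subset\M$ consist of the step functions of mesh $1/n$. It is a convex subset of $\R^{n^2}$. Put
\[
\tau_t\ph(v)=\ph(v+t\one)+t,\qquad d(\ph,\psi)=\min\{t\ge0:\tau_{-t}\ph\le\psi\le\tau_t\ph\}.
\]
This extends the distance of the introduction. Convergence for $d$ is equivalent to convergence almost everywhere. By Helly's theorem the intervals $[a,b]=\{\ph\in\M:a\le\ph\le b\}$ are compact.

A monotone function is differentiable almost everywhere \cite{CC}. Its derivative $\partial_i\ph$ is the density of the absolutely continuous part of the distributional derivative $D_i\ph$, and $\nabla\ph=\nabla\psi$ almost everywhere on $\{\ph=\psi\}$ \cite{AFP}. For $\ph\in\M$, the measure $D_i\ph$ is a probability measure on $\R^2/\Z^2$. All integrals are taken on this torus.

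The function $\Lambda$ is the perspective of a concave function. It is therefore concave and homogeneous of degree one, hence superadditive and monotone. Also
\begin{equation}\label{eq:min}
\tfrac2\pi\min(u_1,u_2)\le\Lambda(u)\le\min(u_1,u_2).
\end{equation}
Write $\Ent_Q(\ph)=\int_Qs(\nabla\ph)$, which is at most $1$ by Jensen's inequality. For $0<\gamma<1$ let $\ph^\gamma(v)=(1-\gamma)\ph(v)+\gamma(\ph(0)+v_1+v_2)$. Then
\begin{equation}\label{eq:reg}
|\ph^\gamma-\ph|\le2\gamma,\qquad\Ent_Q(\ph^\gamma)\ge\max\{\Ent_Q(\ph)+\ln(1-\gamma),\ \ln\gamma\}.
\end{equation}

\section{The local entropy function}\label{sec:local}

A \emph{block} is a translate $B$ of $\{0,\dots,L\}^2$, with $L\ge2$. For a monotone array $y$, let $Z(y|B)$ be the volume of the monotone arrays on $B$ that agree with $y$ on the four sides. It is homogeneous of degree $(L-1)^2$, and it is log-concave in $y$ by the Brunn--Minkowski inequality. Moreover $Z(y|B)\ge Z(y'|B)$ if $y-y'$ is monotone on $B$, as one sees by translating by $y-y'$.

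Let $Y$ be uniform on a convex body of monotone arrays on a torus. Choose blocks with disjoint interiors, and call the set $\Sigma$ of sites interior to none of them the \emph{skeleton}. With $\mathsf H$ denoting differential entropy, the chain rule and Jensen's inequality give
\begin{equation}\label{eq:chain}
\ln\Vol=\mathsf H(Y)\le\mathsf H(Y|_\Sigma)+\sum_B\EE\ln Z(Y|B)\le\mathsf H(Y|_\Sigma)+\sum_B\ln Z(\EE Y|B).
\end{equation}

Let $\ell_u(v)=u\cdot v$ and $Z_L(u)=Z(\ell_u|B)$. The leading term below is known \cite{Sun,JP}, and log-concavity is also used in \cite{JP}. We need the dependence of the error on $u$.

\begin{prop}\label{prop:block}
For $u\in(0,\infty)^2$,
\[
|\ln Z_L(u)-L^2s(u)|\le CL\,(\ln L+|\ln u_1|+|\ln u_2|).
\]
\end{prop}

\begin{proof}
By continuity we may assume that $u_1/u_2$ is rational. Let $p,q,M$ be multiples of $L$ with $pu_1=qu_2$. Put $m=p+q$ and $N=mM$. The lattice generated by $(p,-q)$ and $(M,M)$ has index $N$. Let $T$ be the $(N-1)$-dimensional volume of the monotone arrays $y$ with $y_0=0$ for which $y-\ell_u$ is periodic under this lattice.

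We compute $T$ with the transfer matrix of \cite{Gor}. The boundary of $\{v:y_v<t\}$ is a periodic lattice path, whose vertical steps form a $q$-subset of $\Z/m\Z$. When $t$ passes a bead, one element of this subset moves one step forward to an empty place. Let $A$ be the adjacency matrix of these moves. As $t$ increases from $0$ to $M(u_1+u_2)$, the subset performs a closed walk of length $N$ whose first move crosses a prescribed edge of the cycle. Conversely, a closed walk crosses all $m$ edges equally often. So any such walk, together with the times of its other $N-1$ moves, determines an array. Hence
\[
T=\frac{\tr A^N}{m}\cdot\frac{(M(u_1+u_2))^{N-1}}{(N-1)!}.
\]
The matrix $A$ is the derivation of $\bigwedge^q\mathbb C^m$ induced by the cyclic shift with sign $(-1)^{q-1}$ on one edge. Its eigenvalues are the sums of $q$ distinct $m$-th roots of $(-1)^{q-1}$. Its spectral radius is therefore $\sin(\pi q/m)/\sin(\pi/m)$. This equals $\limsup_j(\tr A^j)^{1/j}$, and the trace vanishes unless $m$ divides $j$. Since $q/m=u_1/(u_1+u_2)$, we obtain
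\begin{equation}\label{eq:torus}
\lim_{m\to\infty}\limsup_{M\to\infty}N^{-1}\ln T=s(u).
\end{equation}

Now tile the torus by $N/L^2$ blocks. The skeleton is connected, contains $0$, and has $N(2L-1)/L^2$ sites. The increments of the uniform array $Y$ have a translation invariant law, so $\EE Y=\ell_u$. A nonnegative variable of mean $u_i$ has entropy at most $\ln(eu_i)$. Applying this along a spanning tree of $\Sigma$, we get from \eqref{eq:chain}
\[
\ln T\le(|\Sigma|-1)\ln(e\max_iu_i)+NL^{-2}\ln Z_L(u).
\]
For the other direction, take any periodic monotone filling of the values $(1-1/L)\ell_u$ on $\Sigma$. Add $\ell_u/L$, and then add an arbitrary number in $[0,\min_iu_i/L]$ at each site of $\Sigma\setminus\{0\}$. The result is monotone, so
\[
\ln T\ge(|\Sigma|-1)\ln(\min_iu_i/L)+NL^{-2}\big(\ln Z_L(u)-L\big).
\]
Divide both inequalities by $N$ and use \eqref{eq:torus}.
\end{proof}

\section{Entropy-maximizing problem}\label{sec:max}

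\subsection{Optimal surfaces}

For any interval $K=[a,b]$ of $\M$, with $\Omega=\{a<b\}$, call $\ph_0\in K$ \emph{optimal} if it satisfies \eqref{eq:opt}. This is the num\'eraire property of mathematical finance \cite{Kar}. The idea of using it when the logarithmic utility is infinite is borrowed from that subject; see also \cite{LRR}.

\begin{lemma}\label{lem:lsc}
Let $J(\ph)=\int_\Omega f(v,\Lambda_\ph(v))\,dv$, where $f$ is measurable and each $f(v,\cdot):[0,\infty)\to(-\infty,\infty]$ is continuous, convex and non-increasing. Assume that the negative parts of the integrands are uniformly integrable over $\ph\in K$. Then $J$ is convex and lower semicontinuous on $K$.
\end{lemma}

\begin{proof}
Convexity follows from the concavity of $\Lambda$. Let $\ph_j\to\ph$, with $J(\ph_j)$ converging to a finite limit. By Koml\'os' theorem \cite{Kom}, a sequence bounded in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere. So we may assume that the Ces\`aro means $\psi_j$ of the $\ph_j$ satisfy $\nabla\psi_j\to G$ almost everywhere. For smooth $\zeta\ge0$, Fatou's lemma gives $\int\zeta G_i\le\lim\int\zeta\,dD_i\psi_j=\int\zeta\,dD_i\ph$. Hence $G_i\le\partial_i\ph$. By Fatou's lemma again, $J(\ph)\le\liminf J(\psi_j)\le\lim J(\ph_j)$.
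\end{proof}

\begin{lemma}\label{lem:exist}
Suppose that some $\ph\in K$ has $\Lambda_\ph>0$ almost everywhere on $\Omega$. Then $K$ has an optimal element $\ph_0$. For any optimal element, the function $I$ in \eqref{eq:I} is well defined, nonnegative, convex and lower semicontinuous. If $\Ent$ is finite somewhere on $K$, then $I=\Ent(\ph_0)-\Ent$ on $K$.
\end{lemma}

\begin{proof}
The functions $\Lambda_\ph$ are bounded in $L^1$. So for $t>0$, Lemma~\ref{lem:lsc} gives a maximizer $\ph_t$ of $\int_\Omega\ln(\Lambda_\ph+t)$ on $K$. By concavity of $\Lambda$, the function $\theta\mapsto\int_\Omega\ln((1-\theta)\Lambda_{\ph_t}+\theta\Lambda_\ph+t)$ on $[0,1]$ is maximal at $0$. Differentiating there, we obtain
\[
\int_\Omega\frac{\Lambda_\ph}{\Lambda_{\ph_t}+t'}\le|\Omega|\qquad(\ph\in K,\ t'\ge t).
\]
Let $\ph_0$ be a limit point of $\ph_t$ as $t\to0$. By Lemma~\ref{lem:lsc} the inequality holds for $\ph_0$ and all $t'>0$. Letting $t'\to0$ gives both parts of \eqref{eq:opt}.

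By \eqref{eq:opt} the functions $\ln^+(\Lambda_\ph/\Lambda_{\ph_0})$ are uniformly integrable. Thus $I$ is well defined and Lemma~\ref{lem:lsc} applies to it. The inequality $\ln x\le x-1$ gives $I\ge0$. If $\Ent(\ph)$ is finite, then $\Ent(\ph_0)=\Ent(\ph)+I(\ph)>-\infty$, which gives the last assertion.
\end{proof}

The next lemma compares the rate functions of two intervals, although their entropies need not be comparable.

\begin{lemma}\label{lem:transfer}
Let $K=[a,b]$ and $K'=[a',b']$ have optimal elements, with associated functions $I$ and $I'$. Suppose that $d(a,a')\le\eps$ and $d(b,b')\le\eps$. For every $\ph\in K$ there is $\ph'\in K'$ with $d(\ph,\ph')\le\eps$ and $I'(\ph')\le I(\ph)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the optimal element of $K'$. With $\med$ denoting the pointwise median, put
\[
\ph'=\med(\tau_{-\eps}\ph,\psi,\tau_\eps\ph),\qquad\ph''=\med(\tau_{-\eps}\psi,\ph,\tau_\eps\psi).
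\]
Since $\tau_{-\eps}\ph\le b'$ and $\tau_\eps\ph\ge a'$, we have $\ph'\in K'$. Similarly $\ph''\in K$. Clearly $d(\ph,\ph')\le\eps$, and we may assume $I(\ph)<\infty$.

The function $\ph''$ differs from $\ph$ exactly on the disjoint sets $E_+=\{\ph>\tau_\eps\psi\}$ and $E_-=\{\ph<\tau_{-\eps}\psi\}$, which therefore lie in $\Omega$. The function $\ph'$ differs from $\psi$ exactly on the disjoint sets $E_\pm\pm\eps\one$, which lie in $\{a'<b'\}$. Define
\[
r(v)=\ln\frac{\Lambda_\psi(v\pm\eps\one)}{\Lambda_\ph(v)}\quad\text{on }E_\pm,
\]
and $r=0$ elsewhere. This function is finite almost everywhere. The construction exchanges the gradients of $\ph$ on $E_\pm$ with those of $\psi$ on $E_\pm\pm\eps\one$. Hence $I'(\ph')=\int r$ and $I(\ph'')=I(\ph)-\int r$. Since $I(\ph'')\ge0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

Apply \eqref{eq:mix} with $f=a$, $g=b$ and $\theta=(v_1+v_2)/2$. This verifies the hypothesis of Lemma~\ref{lem:exist}. Fix an optimal $\ph_0$. It suffices to prove \eqref{eq:coerc}. Indeed, any other optimal element has $I\le0$ and so equals $\ph_0$. The dependence on $(a,b)$ then follows from Lemma~\ref{lem:transfer} applied to $\ph_0$.

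Let $I(\ph)<\infty$ and $0<\delta<d(\ph,\ph_0)$. Put $f=\min(\ph,\ph_0)$ and $g=\max(\ph,\ph_0)$. By the definition of $d$, there are a square $P=w+[0,\delta]^2\subset Q$ and a number $y$ such that $f\le y$ and $g\ge y+\delta$ on $P$. For $0<t\le1/4$ let
\[
\theta(v)=\tfrac12+t\med\Big(-1,\frac{(v-w)\cdot\one-\delta}{\delta},1\Big),\qquad\psi=(1-\theta)f+\theta g\in K.
\]
Put $G=(1-\theta)\Lambda_f+\theta\Lambda_g$. Then
\[
G\ge\sqrt{(1-4t^2)\Lambda_f\Lambda_g}\ge e^{-4t^2}\sqrt{\Lambda_\ph\Lambda_{\ph_0}}.
\]
By \eqref{eq:mix} and superadditivity, $\Lambda_\psi\ge G$ on $Q$, and $\Lambda_\psi\ge G+\frac{2t}{\pi\delta}(g-f)$ on $P$. As $P\subset\Omega$,
\begin{equation}\label{eq:gain}
0\le I(\psi)\le\tfrac12I(\ph)+4t^2-\int_P\ln\Big(1+\frac{2t}{\pi\delta}\,\frac{g-f}{G}\Big).
\end{equation}
Let $\kappa=\ln(e/\delta)$. On $P$, both $g-y$ and $y+\delta-f$ take values in $[\delta,1]$. So \eqref{eq:min} gives
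\[
\int_P\frac{G}{g-f}\le\int_P\frac{\partial_1g}{g-y}+\int_P\frac{\partial_1f}{y+\delta-f}\le2\delta\kappa.
\]
The function $x\mapsto\ln(1+1/x)$ is convex and decreasing. By Jensen's inequality, the integral in \eqref{eq:gain} is at least $\delta^2\ln(1+t/(\pi\kappa))\ge\delta^2t/(4\kappa)$. The choice $t=\delta^2/(32\kappa)$ gives $I(\ph)\ge\delta^4/(128\kappa^2)$. Finally let $\delta$ increase to $d(\ph,\ph_0)$.\qed

\section{The variational principle}\label{sec:vp}

Fix a boundary condition of size $n$, and enlarge $K$ to
\[
K^t=[\tau_{-t}a,\tau_tb],\qquad 0<t\le1.
\]
This can change the logarithmic volume by an arbitrarily large amount. We first show that it moves the random surface by at most $t$. We then estimate volumes in the enlarged model, and return to $K$ by Lemma~\ref{lem:transfer}.

\subsection{Changing the boundary condition}

Monotone couplings of height functions are classical \cite{CEP}. We need an upper and a lower comparison to hold simultaneously, so we use a dynamics that commutes with $\tau_{1/n}$.

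\begin{lemma}\label{lem:couple}
Let $t\in\frac1n\Z$. Let $Y$ and $Y'$ be uniform on $K\cap\M_n$ and $K^t\cap\M_n$. They can be coupled so that $d(Y,Y')\le t$ almost surely.
\end{lemma}

\begin{proof}
For $\alpha\le y\le\beta$ in $\M_n$, put
\[
y_v^-=\max(\alpha_v,y_{v-e_1},y_{v-e_2}),\qquad y_v^+=\min(\beta_v,y_{v+e_1},y_{v+e_2}).
\]
Choose $i\in\{0,\dots,n-1\}$ and $\xi\in[0,3)$ uniformly. For each site $v=(i+j,j)$, if $(y_v^-,y_v^+)$ contains a point of $\xi-j/n+3\Z$, move $y_v$ to that point. Extend the change periodically. The intervals $(y_v^-,y_v^+)+j/n$, for $j\in\Z$, are disjoint and have length at most $1$. They are shifted by $3$ when $j$ increases by $n$. So the rule is consistent and moves at most one site per period. It commutes with applying $\tau_{1/n}$ to $(\alpha,y,\beta)$.

The update is monotone in $(\alpha,y,\beta)$. To see this, let $y\le z$ and $y_v^\pm\le z_v^\pm$. If only $y_v$ moves, its new value is at most $z_v^-\le z_v$. The case where only $z_v$ moves is symmetric. If both move and their order is reversed, then both new values lie in $(y_v^-,y_v^+)$, which is too short.

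The resulting Markov chain is reversible for the uniform measure. An invariant $L^2$ function has zero Dirichlet form. It is therefore almost everywhere constant on every coordinate box inside the polytope, and hence constant. By the mean ergodic theorem, from any absolutely continuous initial law the time averages of the laws converge to the uniform measure.

Run the chains for $K$ and $K^t$ with the same randomness. Start them from $Y$ and $(1-\gamma)Y+\gamma Y'$, where $Y,Y'$ are independent and $\gamma>0$ is so small that these two arrays always differ by at most $t$. Each initial law is absolutely continuous on its polytope. The pair of endpoints of $K^t$ lies between $(\tau_{-t}a,\tau_{-t}b)$ and $(\tau_ta,\tau_tb)$. So the relation $\tau_{-t}y\le y'\le\tau_ty$ is preserved. Any limit point of the time averages of the joint laws is the required coupling.
\end{proof}

\subsection{Volume estimates}

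For $A\subset\M_n$ put $S(A)=\ln\Vol(A)+n^2\ln n$.

\begin{prop}\label{prop:vol}
There is an integer $C_1$ with the following properties. Let $4\le R\le n$ be an integer and let $r=C_1R/n$.

\emph{(a)} Let $A\subset\M_n$ be a convex body whose elements are bounded by $4$ in absolute value on $Q$. There is $\psi\in\M$ with $d(\psi,A)\le r$ and $n^{-2}S(A)\le\Ent_Q(\psi)+CR^{-1/2}\ln n$.

\emph{(b)} For every $\ph\in\M$, we have $n^{-2}S(\{y\in\M_n:d(y,\ph)\le r\})\ge\Ent_Q(\ph)-CR^{-1/2}\ln n$.
\end{prop}

\begin{proof}
Put $L=\lfloor\sqrt R\rfloor$, $\rho=R/n$ and $\rho'=(R+2L)/n$. Let $A_\rho\ph(w)$ be the average of $\ph$ on the square of side $\rho$ centered at $w$. Then $A_\rho\ph$ is Lipschitz and $d(A_\rho\ph,\ph)\le\rho$. By Jensen's inequality, $\Ent_Q(A_\rho\ph)\ge\Ent_Q(\ph)$. Almost everywhere, $\rho^2\partial_iA_\rho\ph(w)$ is the $D_i\ph$-measure of that square. Hence
\begin{equation}\label{eq:kernel}
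\rho^2\,\partial_iA_\rho\ph(w)\le\rho'^2\,\partial_iA_{\rho'}\ph(w')\qquad\text{for a.e. }w,w'\text{ with }|w-w'|_\infty\le L/n.
\end{equation}
We use a grid of $\lfloor n/L\rfloor^2$ blocks, whose skeleton has at most $Cn^2/L$ sites. For a block $B$, let $\langle\cdot\rangle_B$ denote the average over the corresponding square of side $L/n$. All slopes below lie in $[c/n,Cn]^2$, so the error in Proposition~\ref{prop:block} is $O(L\ln n)$. Multiplying a slope by $(\rho'/\rho)^2$ changes $L^2s$ by $O(L)$.

(a) Let $\bar y$ be the barycenter of $A$, and put $y_v=(1-1/n)\bar y_v+n^{-1}(\bar y_0+(v_1+v_2)/n)$. The increments of $y$ are at least $n^{-2}$. In \eqref{eq:chain} we have $\mathsf H(Y|_\Sigma)\le C|\Sigma|$, and replacing $\bar y$ by $y$ costs at most $Cn$. Average over the $n^2$ translates of the grid. This gives
\[
S(A)\le\frac{\lfloor n/L\rfloor^2}{n^2}\sum_B\ln Z(ny|B)+\frac{Cn^2\ln n}L,
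\]
where $B$ runs over all $n^2$ blocks of the torus. The array $y'_v=A_\rho y(v/n)$ is a convex combination of translates of $y$. By log-concavity, the sum does not decrease when $y$ is replaced by $y'$. Let $\psi=A_{\rho'}y$. By \eqref{eq:kernel}, the monotonicity of $Z$ and Proposition~\ref{prop:block},
\[
\ln Z(ny'|B)\le L^2\langle s(\nabla\psi)\rangle_B+CL\ln n.
\]
Summing over $B$ proves (a), since $|\Ent_Q(\psi)|\le C\ln n$ and $d(\psi,\bar y)\le CR/n$.

(b) By \eqref{eq:reg} we may replace $\ph$ by $\ph^{1/n}$. Put $y_v=A_{\rho'}\ph(v/n)$. The same three facts give
\[
\ln Z(ny|B)\ge L^2\langle s(\nabla A_\rho\ph)\rangle_B-CL\ln n.
\]
The blocks of the grid cover all but an area $2L/n$ of $Q$. Therefore, summing over the grid,
\[
\sum_B\ln Z(ny|B)\ge n^2\Ent_Q(\ph)-Cn^2L^{-1}\ln n.
\]
Consider the arrays
\[
(1-1/n)z_v+n^{-1}\big(y_0+(v_1+v_2)/n\big)+\xi_v,
\]
where $z\in\M_n$ equals $y$ on $\Sigma$, and where $\xi_v\in[0,n^{-2}]$ on $\Sigma$ and $\xi_v=0$ elsewhere. They are monotone. They lie within $CR/n$ of $\ph$, because $y_{v-L\one}\le z_v\le y_{v+L\one}$. Their volume is at least $(1-1/n)^{n^2}n^{-2|\Sigma|}\prod_BZ(y|B)$, which proves (b).
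\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

(a) After multiplying $\eps$ by a constant, we may assume that $\eps n$ exceeds a large constant. We may also assume $\eps\le1/10$, since $K$ has diameter at most $1$. Put $R=\lceil(\eps n)^{2/3}\rceil$, $r=C_1R/n\le\eps/10$ and $\eta_0=(\eps n)^{-1/3}\ln n$.

Let $E(t)=\sup_{K^t}\Ent_Q$. This function is non-decreasing, and $\ln(t/2)\le E(t)\le1$ by \eqref{eq:reg}. For $K^t$ the set $\Omega$ is the whole torus. By Lemma~\ref{lem:exist}, the rate function of $K^t$ is $E(t)-\Ent_Q$. By the pigeonhole principle there is $t\in[\eps,2\eps]\cap\frac1n\Z$ with
\[
E(t+r)-E(t-r)\le C(r/\eps)\ln n\le C\eta_0.
\]
Proposition~\ref{prop:vol} then shows that $n^{-2}S(K^t\cap\M_n)$ is within $C\eta_0$ of both $E(t-r)$ and $E(t+r)$. Couple $Y$ and $Y'$ as in Lemma~\ref{lem:couple}.

For the lower bound, let $\ph\in K$. Lemma~\ref{lem:transfer} gives $\ph'\in K^{t-r}$ with $d(\ph,\ph')\le t$ and $\Ent_Q(\ph')\ge E(t-r)-I(\ph)$. The ball of radius $r$ about $\ph'$ lies in $K^t$. By Proposition~\ref{prop:vol}(b),
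\[
\PP\big(d(Y,\ph)\le2t+r\big)\ge\PP\big(d(Y',\ph')\le r\big)\ge e^{-n^2(I(\ph)+C\eta_0)}.
\]

For the upper bound, round arguments and values to a grid of mesh $1/\lceil1/\eps\rceil$. This covers $K^t$ by at most $e^{C\eps^{-2}\ln n}\le e^{Cn^2\eta_0}$ closed balls of radius $\eps$. Balls are intervals, so they are convex. If $Y\in\mathcal A$, then $Y'$ lies in one of these balls $U$ with $d(U,\mathcal A)\le t$. For such a ball of positive probability, Proposition~\ref{prop:vol}(a) gives $\psi\in K^{t+r}$ with $d(\psi,U)\le r$ and
\[
n^{-2}\ln\PP(Y'\in U)\le\Ent_Q(\psi)-E(t+r)+C\eta_0.
\]
Lemma~\ref{lem:transfer} gives $\ph\in K$ with $d(\ph,\psi)\le t+r$ and $I(\ph)\le E(t+r)-\Ent_Q(\psi)$. Then $d(\ph,\mathcal A)\le7\eps$, and a union bound finishes the proof.

(b) Apply (a) with $C\eps=\delta/2$, and use \eqref{eq:coerc}. In the stated range of $\delta$, the error $\eta$ is at most half of the resulting lower bound on $I$.

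(c) Apply (a) with $\eps=n^{-1/4}$. By Lemma~\ref{lem:transfer}, used in both directions, the rate function of $(a_n,b_n)$ may be replaced by $I$ if the radius $C\eps$ is increased by $\max(d(a_n,a),d(b_n,b))$. The lower bound for open sets follows. For closed $\mathcal A$, the infimum of $I$ over shrinking neighborhoods of $\mathcal A$ tends to $\inf_{\mathcal A}I$, because $I$ has compact level sets. This gives the upper bound.\qed

\section{Entropy of the bead model}\label{sec:entropy}

We now prove Theorem~\ref{thm:vol}. For a monotone array $z$ put
\[
g_v(z)=\min_i(z_v-z_{v-e_i}),\qquad\lambda_v(z)=e\,\Lambda(z_v-z_{v-e_1},z_v-z_{v-e_2}).
\]
By \eqref{eq:min}, $g_v\le\lambda_v\le eg_v$. Let $W_F(y)$ be the maximum of $\prod_{v\in F}\lambda_v$ on $K_F(y)$. When $V_F(y)>0$, define the \emph{defect}
\[
\Delta_F(y)=\ln\big(V_F(y)/W_F(y)\big).
\]
It is invariant under increasing affine changes of the values. It is additive over disjoint sets with no edge between them.

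We first show that deleting few sites hardly changes the defect, however small their increments are. We then exhibit two kinds of rectangles with small defect. Finally we show that such rectangles always fill a fixed fraction of a large square, which forces the defect per site to vanish.

\subsection{Deleting sites}

Assume $V_F(y)>0$, and put $N=|F|$. Let $y^*$ attain $W_F(y)$, and write $\lambda_v^*=\lambda_v(y^*)$. For $B\subset F$ put $k=|F\setminus B|$, and let $V^B$ and $W^B$ be the suprema of $V_B(z)$ and $W_B(z)$ over $z\in K_F(y)$. Part (a) below is a variant of the bound of Kahn and Kim \cite{KK}. The map $z\mapsto g(z)$ is Stanley's transfer map \cite{Sta,ABS}.

\begin{lemma}\label{lem:delete}
For all $z,z'\in K_F(y)$ and all $B\subset F$:
\begin{itemize}
\item[(a)] $\sum_{v\in F}\lambda_v(z)/\lambda_v^*\le N$ and $|\Delta_F(y)|\le N$.
\item[(b)] $V_F(y)\ge e^{-C\sqrt{Nk}}\,V_B(z)\prod_{v\in F\setminus B}\lambda_v(z')$.
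\item[(c)] $|\Delta_F(y)-\ln(V^B/W^B)|\le C\sqrt{Nk}$.
\end{itemize}
Moreover there is a single $\tilde y\in K_F(y)$ such that
\begin{itemize}
\item[(d)] $\sum_{v\in F}\ln^+(\lambda_v^*/g_v(\tilde y))\le CN$, and $|\Delta_F(y)|\le|\Delta_B(\tilde y)|+C\sqrt{Nk}$ for every $B\subset F$.
\end{itemize}
\end{lemma}

\begin{proof}
The first inequality of (a) is the first order condition at $y^*$, as in Lemma~\ref{lem:exist}. Put $\Pi=\prod_{F\setminus B}\lambda_v^*$. By the definitions and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:W}
W_F\le\Pi\,W_B(y^*),\qquad\Pi\,W_B(z)\le\Big(\frac N{N-k}\Big)^{N-k}W_F\le e^kW_F.
\end{equation}

Lower each $z'_v$ with $v\in F\setminus B$ by an arbitrary amount in $[0,g_v(z')]$. This produces a $k$-dimensional box $U\subset K_F(y)$. With $\sigma=k/N$, the set $(1-\sigma)K_B(z)+\sigma U$ lies in $K_F(y)$. Hence
\[
V_F\ge(1-\sigma)^{N-k}\sigma^k\,V_B(z)\prod_{F\setminus B}g_v(z').
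\]
This proves (b), because $k\ln(e^2N/k)\le C\sqrt{Nk}$. For $B=\emptyset$ it gives $V_F\ge e^{-N}W_F$.

Let $p_B$ be the volume of the projection of $K_F(y)$ onto $\R^{F\setminus B}$. Let $\hat z$ be the smallest element of $K_B(z)$. For $v\in F\setminus B$, the number $g_v(\hat z)$ is $z_v$ minus a function of the $z_w$ with $w<v$ and $w\notin B$. So the map $z|_{F\setminus B}\mapsto g(\hat z)|_{F\setminus B}$ is injective and preserves volume. Its image lies in the simplex $\sum g_v/\lambda_v^*\le N$. Thus
\begin{equation}\label{eq:proj}
p_B\le\Pi N^k/k!\le\Pi\,e^{C\sqrt{Nk}}.
\end{equation}
For $B=\emptyset$ this gives $V_F\le e^NW_F$, which completes (a). Since $V_F\le p_BV^B$, part (c) follows from \eqref{eq:W}, \eqref{eq:proj} and (b) with $z'=y^*$.

If $\Delta_F\le0$, then $\tilde y=y^*$ satisfies (d), by (b) and \eqref{eq:W}. Otherwise let $Y$ be uniform on $K_F(y)$. By Fubini's theorem, $\PP(V_B(Y)\le tV_F/p_B)\le t$. Take $t=4^{-k}\binom Nk^{-1}$ and sum over $B\ne F$. With probability at least $2/3$ we get $V_F\le e^{C\sqrt{Nk}}\Pi V_B(Y)$ for all $B$. By \eqref{eq:W} this implies $\Delta_F\le\Delta_B(Y)+C\sqrt{Nk}$. Also, the change of variables $t_v=g_v/\lambda_v^*$ gives
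\[
\EE\prod_{v\in F}\Big(\frac{\lambda_v^*}{g_v(Y)}\Big)^{1/2}\le\frac{W_F}{V_F}\int_{\sum t_v\le N}\prod_vt_v^{-1/2}\,dt\le e^{2N}\Big(\int_0^\infty t^{-1/2}e^{-t}dt\Big)^N.
\]
So $\sum\ln(\lambda_v^*/g_v(Y))\le CN$ with probability at least $1/2$. The negative parts of the terms add up to at most $N$, by (a). Any point of both events satisfies (d).
\end{proof}

\subsection{Two kinds of rectangles}

Let $F_L$ be the set of interior sites of $[0,L]^2$.

\begin{lemma}\label{lem:linear}
Let $u\in(0,\infty)^2$ and $\eps>0$. If $\kappa$ is small enough, $L$ is large enough, $V_{F_L}(y)>0$ and $|y-\ell_u|\le\kappa L$ on $[0,L]^2$, then $|\Delta_{F_L}(y)|\le\eps|F_L|$.
\end{lemma}

\begin{proof}
Let $j=\lceil\kappa L/\min_iu_i\rceil$. Let $B$ and $F'$ be the interiors of $[j,L-j]^2$ and $[-j,L+j]^2$. By the extension property of Section~\ref{sec:model}, some element of $K_{F_L}(y)$ equals $\ell_u$ on $[j,L-j]^2$. Hence $V^B\ge Z_{L-2j}(u)$ and $W^B\ge e^{|B|s(u)}$.

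By the same property, every $z\in K_{F_L}(y)$ agrees on $[0,L]^2$ with an element of $K_{F'}(\ell_u)$. Lemma~\ref{lem:delete}(b), applied in $F'$ with $z'=\ell_u$, gives
\[
\ln V^B\le\ln Z_{L+2j}(u)-|F'\setminus B|\,s(u)+CL^2\sqrt{j/L}.
\]
Finally $\sum_{v\in B}(z_v-z_{v-e_i})\le L^2(u_i+2\kappa)$. By Jensen's inequality, $\ln W^B\le|B|\,s\big(L^2(u+2\kappa\one)/|B|\big)$. By Proposition~\ref{prop:block}, both $L^{-2}\ln V^B$ and $L^{-2}\ln W^B$ tend to $s(u)$ as $\kappa\to0$ and $L\to\infty$. Apply Lemma~\ref{lem:delete}(c).
\end{proof}

\begin{lemma}\label{lem:thin}
Let $\eps>0$. Let $F$ be the interior of $[0,l]\times[0,m]$, and suppose that $V_F(y)>0$ and that, for some integer $q\ge1$,
\[
y_{(l,0)}\le y_{(0,q)},\qquad y_{(l,m-q)}\le y_{(0,m)}.
\]
If $m/q$ and $l/m$ are large enough in terms of $\eps$ alone, then $|\Delta_F(y)|\le\eps|F|$.
\end{lemma}

\begin{proof}
Let $B\subset F$ consist of the rows $q<j<m-q$. Put $\alpha_j=y_{(0,j)}$, $\beta_j=y_{(l,j)}$ and
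\[
G=\prod_{q<j<m-q}\Big(\frac{e(\beta_j-\alpha_j)}{l-1}\Big)^{l-1}.
\]
Ignoring the constraints between rows gives $V^B\le G$. The bound $\lambda_v(z)\le e(z_v-z_{v-e_1})$ gives $W^B\le G$.

Give the rows $j\le q$ their smallest possible values and the rows $j\ge m-q$ their largest. By hypothesis, row $q$ then equals $\alpha_q$ and row $m-q$ equals $\beta_{m-q}$. For every monotone $\theta:B\to[0,1]$, the values $\alpha_j+\theta(i,j)(\beta_j-\alpha_j)$ complete these rows to an element of $K_F(y)$.

By the hook length formula, the volume of the set of such $\theta$ is the inverse of the product of the hook lengths of the rectangle $B$. In each row that product is at most $(l-1)!\binom{l-1+m}m$. Hence $\ln V^B\ge\ln G-o(|F|)$ as $l/m\to\infty$.

Next take $\theta(i,j)=(i+Aj)/(l+Am)$ with $A=\sqrt{l/m}$. In row $j$ this gives $\lambda_v\ge e\Lambda(1,A)(\beta_j-\alpha_j)/(l+Am)$. Since $\Lambda(1,A)\to1$, we also have $\ln W^B\ge\ln G-o(|F|)$. Apply Lemma~\ref{lem:delete}(c).
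\end{proof}

\subsection{Proof of Theorem~\ref{thm:vol}}

Let
\[
\delta_*=\limsup_{L\to\infty}\ \sup_y|\Delta_{F_L}(y)|/|F_L|,
\]
which is at most $1$ by Lemma~\ref{lem:delete}(a). Given $F$, tile $\Z^2$ by blocks of a large fixed size $L$, and let $B$ be the union of the block interiors contained in $F$. Then $|F\setminus B|\le C|F|/L+CL^2|\partial F|$. By Lemma~\ref{lem:delete}(d) and additivity, for every $\eps>0$,
\begin{equation}\label{eq:tile}
|\Delta_F(y)|\le(\delta_*+\eps)|F|+C_\eps|\partial F|.
\end{equation}
It remains to prove that $\delta_*=0$.

Take a sequence of squares $F_L$ and boundary values along which $\delta_*$ is attained. Let $z$, which depends on $L$, be the array $\tilde y$ of Lemma~\ref{lem:delete}(d). Fix $\eps>0$. Call a lattice rectangle \emph{good} if its interior $B$ satisfies $|\Delta_B(z)|\le\eps|B|$.

\medskip\noindent\emph{Claim.} Along a subsequence, a bounded number of good rectangles with disjoint interiors cover at least $1/100$ of $[0,L]^2$.

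\medskip
Assume the claim. Let $B$ be $F_L$ with the sides of these rectangles removed, so that $|F_L\setminus B|=O(L)$. Apply Lemma~\ref{lem:delete}(d), and use \eqref{eq:tile} for the part of $B$ outside the rectangles. This yields $\delta_*\le\frac{99}{100}\delta_*+\eps$. As $\eps$ is arbitrary, $\delta_*=0$.

To prove the claim, fix a large integer $M$. Divide $[L/3,2L/3]^2$ into $M^4\times M^4$ equal cells, rounding coordinates to integers. Call a cell with lower left corner $p$ and upper right corner $p'$ \emph{loose} if
\begin{equation}\label{eq:loose}
z_{(L,p_2)}\ge z_{p'},\qquad z_{(p_1,L)}\ge z_{p'},\qquad z_{(0,p'_2)}\le z_p,\qquad z_{(p'_1,0)}\le z_p.
\end{equation}
Pass to a subsequence on which each of these inequalities, for each cell, always holds or always fails.

\medskip\noindent\emph{Case 1: at least half of the cells are loose.} Consider a loose cell and put $\omega=z_{p'}-z_p>0$. By \eqref{eq:loose} and the extension property, some element of $K_{F_L}(z)$ is affine in $v_1+v_2$ on the cell, with the values $z_p$ and $z_{p'}$ at the two corners. It has $\lambda_v\ge\omega/(2L)$ for $p+\one\le v\le p'$. Summing over these sites, Lemma~\ref{lem:delete}(a) gives $\sum\omega/(L\lambda_v^*)\le2L^2$. With Lemma~\ref{lem:delete}(d) we get
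\begin{equation}\label{eq:tight}
\sum\ln^+\frac{\omega}{Lg_v(z)}\le CL^2.
\end{equation}
On the unit square with upper right corner $v$, take the affine function of the sum of the coordinates that rises from $z_v-g_v(z)$ to $z_v$. These pieces form a monotone function on the cell. Rescale the cell to $Q$ and the values to $[0,1]$. By \eqref{eq:tight}, the resulting functions have $\Ent_Q$ bounded below, independently of $L$. A subsequence converges to a monotone $\ph$, and so do the rescaled arrays $z$. By Lemma~\ref{lem:lsc}, $\Ent_Q(\ph)>-\infty$.

So at almost every point, $\ph$ is differentiable with a gradient $u\in(0,\infty)^2$. Let $\kappa$ be given by Lemma~\ref{lem:linear} for this $u$. For all small $\varrho$, the function $\ph$ is within $\kappa\varrho/3$ of its tangent plane on the square of side $2\varrho$ centered at the point. By convergence in $d$ and Lemma~\ref{lem:linear}, the concentric square of side $\varrho$ corresponds to a good square for all large $L$. By Vitali's covering theorem, finitely many disjoint such squares cover half of the cell. Doing this in every loose cell covers a fraction $1/36-o(1)$ of $[0,L]^2$.

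\medskip\noindent\emph{Case 2: fewer than half of the cells are loose.} One of the inequalities \eqref{eq:loose} then fails for at least $1/8$ of the cells. Suppose it is the first. Then at least $M^4/8$ rows of cells satisfy $z_{(L,p_2)}\le z_{(2L/3,p'_2)}$. Call these rows \emph{separating}.

Group the rows into $M^2$ bands of $M^2$ consecutive rows. In each band, take the part of the strip $2L/3\le v_1\le L$ from the bottom of the lowest separating row to the top of the highest one. Keep this rectangle if it is at least $M$ rows high. The discarded bands contain at most $M^3$ separating rows. So the rectangles that are kept cover a fraction at least $(1/8-1/M)/9-o(1)>1/100$ of $[0,L]^2$.

Each of them satisfies the hypotheses of Lemma~\ref{lem:thin} with $q=\lceil L/(3M^4)\rceil$, $m/q\ge M/2$ and $l/m\ge M^2/2$. They are therefore good if $M$ is large. If the third inequality is the one that fails, use the strip $0\le v_1\le L/3$. For the other two, exchange the coordinates. This proves the claim and the theorem.\qed

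\section{Limit shapes of height functions and of standard Young tableaux}\label{sec:app}

\subsection{The bead model on the unit square}

Let $D=[0,1]^2$. As in \cite{Sun}, a function $h$ on $D$ is \emph{admissible} for a boundary function $h^\partial$ if it is $\frac12$-Lipschitz in $x$, non-decreasing in $y$, and equal to $h^\partial$ on $\partial D$. We identify $h$ with its graph, completed at the jumps. The substitution
\[
x=v_1-v_2,\qquad h=\tfrac12(v_1+v_2),\qquad y=\ph(v)
\]
turns this graph into that of a monotone function $\ph$. The map $\tau_t$ translates the graph by $t$ in both $y$ and $h$. So $d$ gives the uniform topology in the coordinates turned by $\pi/4$ that are used in \cite{Sun}.

If $\nabla\ph=u$, then $h_y=1/(u_1+u_2)$ and $h_x=\frac12(u_2-u_1)/(u_1+u_2)$. By the area formula, the integral of $s(\nabla\ph)$ equals
\[
\Ent(h)=\iint_Dh_y\Big(1+\ln\frac{\cos\pi h_x}{\pi h_y}\Big)\,dx\,dy
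\]
when the vertical derivative of $h$ has no singular part. Otherwise $\nabla\ph$ vanishes on a set of positive measure, and the entropy is $-\infty$. This is the functional of \cite{Sun}.

\begin{corol}
Let $h^\partial$ be any function on $\partial D$ with an admissible extension. Consider bead models with $n$ threads on $D$ whose normalized boundary heights converge uniformly to $h^\partial$. Their normalized height functions satisfy a large deviation principle at speed $n^2$ in the turned uniform topology. The rate function depends only on $h^\partial$ and has a unique zero $h_0$. If some admissible function has finite entropy, the rate function is $\Ent(h_0)-\Ent(h)$. If $h^\partial$ is continuous, then so is $h_0$, and the height functions converge to $h_0$ uniformly, in probability.
\end{corol}

\begin{proof}
The admissible surfaces are those lying between the graphs of
\begin{align*}
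h^-&=\max\{h^\partial(x,0),\ h^\partial(0,y)-\tfrac x2,\ h^\partial(1,y)-\tfrac{1-x}2\},\\
h^+&=\min\{h^\partial(x,1),\ h^\partial(0,y)+\tfrac x2,\ h^\partial(1,y)+\tfrac{1-x}2\}.
\end{align*}
Extend each $\ph$ to the strip $0\le v_1-v_2\le1$ by the value $0$ below its domain and $1$ above it. Extend it beyond the strip so that it is constant in $v_1$ on each side. Now restrict to a large square and rescale that square to $Q$. A change of scale leaves $n^2I$ unchanged. The functions $h^+$ and $h^-$ give a boundary condition $(a,b)$. The same formulas on the threads give the discrete boundary conditions, which therefore converge to $(a,b)$. Theorems~\ref{thm:shape} and \ref{thm:main}(c) prove all but the last assertion.

Let $h^\partial$ be continuous. Then $\med\big(h^-,(1-y)h^\partial(x,0)+yh^\partial(x,1),h^+\big)$ is continuous and admissible. If $h_0$ had a jump, the Lipschitz condition in $x$ would make $\ph_0$ constant on a nonempty open subset of its original domain. By \eqref{eq:opt} we would have $a=b$ almost everywhere on that set. Every admissible function would then have a jump, a contradiction. Finally, convergence in $d$ to a continuous height function is uniform.
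\end{proof}

Both difficulties mentioned in the introduction occur already for Gelfand--Tsetlin patterns, where one side of $D$ carries beads $t_1<\dots<t_n$ and the other carries none. The volume is $\prod_{i<j}(t_j-t_i)/(j-i)$. Moving one bead very close to its neighbor makes the logarithm of the volume arbitrarily negative, without changing $h^\partial$.

Next take $t_i=\exp(-n^2/i^2)$, so that $h^\partial$ is continuous. Every admissible $\ph$ satisfies $0\le\ph\le e^{-1/\varrho^2}$ on $[\varrho/2,\varrho]\times[0,\varrho/2]$. By Jensen's inequality, the integral of $s(\nabla\ph)$ over this square is at most $-1/4+o(1)$ as $\varrho\to0$. So $s(\nabla\ph)$ is not integrable, and every admissible function has entropy $-\infty$. The corollary still applies, with the rate function \eqref{eq:I}.

\subsection{Standard Young tableaux}

Let $\lambda/\mu$ be a skew diagram with $N\ge1$ boxes inside the $n\times n$ square. Put $a=b=0$ on $\mu$, $a=0$ and $b=1$ on $\lambda/\mu$, and $a=b=1$ elsewhere. Let $\ph_0$ be the optimal surface for this boundary condition.

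\begin{corol}
Let $T$ be a uniform standard tableau of shape $\lambda/\mu$, extended by $0$ on $\mu$ and by $N$ outside $\lambda$. For $Cn^{-1/13}\ln n\le\delta\le1$,
\[
\PP\big(d(T/N,\ph_0)>2\delta\big)\le\exp\big(-cn^2\delta^4/\ln^2(e/\delta)\big)+2e^{-2N\delta^2}.
\]
\end{corol}

\begin{proof}
The polytope of configurations is the union of one simplex for each standard tableau, and these simplices are congruent. So the ranks of the entries of $Y$ form a uniform tableau $T$, and the sorted entries are the order statistics of $N$ independent uniform variables. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\max_v|Y_v-T_v/N|>\delta$ has probability at most $2e^{-2N\delta^2}$. Apply Theorem~\ref{thm:main}(b).
\end{proof}

\begin{thebibliography}{BBFM}
\small
\bibitem[ABS]{ABS} F. Ardila, T. Bliem and D. Salazar, Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann polytopes as marked poset polytopes, arXiv:1008.2365.
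\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford, 2000.
\bibitem[BBFM]{BBFM} J. Borga, C. Boutillier, V. F\'eray and P.-L. M\'eliot, A determinantal point process approach to scaling and local limits of random Young tableaux, arXiv:2307.11885.
\bibitem[Bou]{Bou} C. Boutillier, The bead model and limit behaviors of dimer models, \emph{Ann. Probab.} 37 (2009).
\bibitem[CC]{CC} Y. Chabrillac and J.-P. Crouzeix, Continuity and differentiability properties of monotone real functions of several real variables, \emph{Math. Programming Stud.} 30 (1987).
\bibitem[CEP]{CEP} H. Cohn, N. Elkies and J. Propp, Local statistics for random domino tilings of the Aztec diamond, \emph{Duke Math. J.} 85 (1996).
\bibitem[CKP]{CKP} H. Cohn, R. Kenyon and J. Propp, A variational principle for domino tilings, \emph{J. Amer. Math. Soc.} 14 (2001).
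\bibitem[Gor]{Gor} A. Gordenko, Limit shapes of large skew Young tableaux and a modification of the TASEP process, arXiv:2009.10480.
\bibitem[Joh]{Joh} S. G. G. Johnston, Continuous Kasteleyn theory for the bead model, arXiv:2207.13538.
\bibitem[JP]{JP} S. G. G. Johnston and J. Prochno, The macroscopic shape of Gelfand--Tsetlin patterns and free probability, arXiv:2410.10754.
\bibitem[Kar]{Kar} C. Kardaras, A structural characterization of num\'eraires of convex sets of nonnegative random variables, \emph{Positivity} 16 (2012).
\bibitem[KK]{KK} J. Kahn and J. H. Kim, Entropy and sorting, \emph{J. Comput. System Sci.} 51 (1995).
\bibitem[Kom]{Kom} J. Koml\'os, A generalization of a problem of Steinhaus, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967).
\bibitem[LRR]{LRR} M. Larsson, A. Ramdas and J. Ruf, The numeraire e-variable and reverse information projection, \emph{Ann. Statist.} 53 (2025).
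\bibitem[LT]{LT} P. Lammers and M. Tassy, Macroscopic behavior of Lipschitz random surfaces, arXiv:2004.15025.
\bibitem[MPT]{MPT} A. H. Morales, I. Pak and M. Tassy, Asymptotics for the number of standard tableaux of skew shape and for weighted lozenge tilings, arXiv:1805.00992.
\bibitem[She]{She} S. Sheffield, Random surfaces, \emph{Ast\'erisque} 304 (2005).
\bibitem[Sta]{Sta} R. P. Stanley, Two poset polytopes, \emph{Discrete Comput. Geom.} 1 (1986).
\bibitem[Sun]{Sun} W. Sun, Dimer model, bead model and standard Young tableaux: finite cases and limit shapes, arXiv:1804.03414.
\end{thebibliography}
\end{document}
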